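\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\theoremstyle{definition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ASL}{\mathrm{ASL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Mpar}{\mathrm{Mon}^{\mathrm{par}}}
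\newcommand{\Mmark}{\mathrm{Mon}^{\mathrm{mark}}}
\newcommand{\Mstack}{\mathrm{Mon}^{\mathrm{stack}}}
\newcommand{\Mgeom}{\mathrm{Mon}^{\mathrm{geom}}}

\title[Lines, bitangents, and fixed loci]{Lines, bitangents, and fixed loci:
Galois groups of symmetric cubic surfaces and plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brazelton, Landi and Raman determined four monodromy groups for the 27 lines on
cubic surfaces, and for the 28 bitangents to plane quartics, with each of the 23
possible nontrivial automorphism groups. We give a short proof of both tables,
without computer calculation. All four groups are read off from the stabilizer of
a component of a fixed locus in the moduli space of marked del Pezzo surfaces.
Eight of these components are points. The other fifteen are handled by three
constructions: points on a cuspidal cubic, points permuted by a projectivity, and
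vanishing cycles of nodal quartics. One entry of the original tables turns out to
be misnamed, and we correct it.
\end{abstract}

\maketitle

\section{Introduction}

The 27 lines on a general cubic surface cannot be found by extracting roots, and
neither can the 28 bitangents to a general plane quartic. The Galois groups of
these two problems, first studied by Jordan \cite{Jor}, are $W(E_6)$ and
$W^+(E_7)$ \cite{Har}. They shrink once the surface or curve is required to have a
given group $G$ of automorphisms. Brazelton, Landi and Raman \cite{BLR}
distinguish four versions of the smaller group, called \emph{parameter-level},
\emph{marked}, \emph{stacky} and \emph{geometric} monodromy; the definitions are
recalled in \S\ref{sec:marked}. Their main theorems list all four for every $G$.
The purpose of this paper is to give a short proof of both lists.

\begin{introtheorem}[\cite{BLR}]\label{thm:A}
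For lines on smooth complex cubic surfaces with automorphism group $G\ne1$, the
four monodromy groups are the following.
\begin{center}\small
\begin{tabular}{cc|ccc}
Type & $G$ & $\Mpar=\Mmark$ & $\Mstack$ & $\Mgeom$\\ \hline
I & $C_3^3\rtimes S_4$ & $1$ & $G$ & $1$\\
II & $S_5$ & $1$ & $G$ & $1$\\
III & $H_3(3)\rtimes C_4$ & $C_3$ & $G$ & $1$\\
IV & $H_3(3)\rtimes C_2$ & $C_3$ & $W(L_3)$ & $A_4$\\
V & $S_4$ & $K_4$ & $S_4\times K_4$ & $K_4$\\
VI & $S_3\times C_2$ & $S_3\times C_2$ & $S_3^2\times C_2$ & $S_3$\\
VII & $C_8$ & $C_8$ & $G$ & $1$\\
VIII & $S_3$ & $S_3^2$ & $S_3^3$ & $S_3^2$\\
IX & $C_4$ & $U_2(\F_3)$ & $U_2(\F_3)$ & $S_4$\\
X & $K_4$ & $K_4\times S_4$ & $D_8\times S_4$ & $C_2\times S_4$\\
XI & $C_2$ & $W(F_4)$ & $W(F_4)=\mathrm{GO}_4^+(3)$ & $\mathrm{PGO}_4^+(3)$
\end{tabular}
\end{center}
\end{introtheorem}

\begin{introtheorem}[\cite{BLR}; see Remark~\ref{rmk:names}]\label{thm:B}
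For bitangents to smooth complex plane quartics with automorphism group $G\ne1$,
the four monodromy groups are the following, where $\Gamma=W^+(E_7)$.
\begin{center}\small
\begin{tabular}{cc|ccc}
Type & $G$ & $\Mpar=\Mmark$ & $\Mstack$ & $\Mgeom$\\ \hline
I & $\mathrm{PSL}_2(7)$ & $1$ & $G$ & $1$\\
II & $C_4^2\rtimes S_3$ & $1$ & $G$ & $1$\\
III & $C_4\circledcirc A_4$ & $C_4$ & $G$ & $1$\\
IV & $S_4$ & $K_4$ & $S_4\times K_4$ & $K_4$\\
V & $P$ & $C_4\times K_4$ & $C_\Gamma(Z(P))$, order $384$ & $S_4$\\
VI & $C_9$ & $C_9$ & $G$ & $1$\\
VII & $D_8$ & $D_8\times K_4$ & $N_\Gamma(G)$, order $256$ & $C_2^4\rtimes C_2$\\
VIII & $C_6$ & $C_3\times\SL_2(\F_3)$ & $C_3\times\SL_2(\F_3)$ & $A_4$\\
IX & $S_3$ & $S_3^2$ & $S_3^3$ & $S_3^2$\\
X & $K_4$ & $C_\Gamma(G)=C_2^6\rtimes K_4$ & $N_\Gamma(G)=C_2^6\rtimes S_4$
  & $C_2^4\rtimes S_4$\\
XI & $C_3$ & $W(L_3)$ & $W(L_3)$ & $\ASL_2(\F_3)$\\
XII & $C_2$ & $N_\Gamma(G)$ & $N_\Gamma(G)$, order $4608$ & $N_\Gamma(G)/G$
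\end{tabular}
\end{center}
\end{introtheorem}

The idea is to start from surfaces whose lines are already known, so that no
equation has to be solved. These surfaces form the space $M$ of six, or seven,
ordered points in the plane, on which the Weyl group acts. The stacky monodromy is
the stabilizer of a connected component of the fixed locus $M^G$. It is therefore
enough to exhibit a \emph{connected} family in $M^G$ with many symmetries. For
seven rows the family is an eigenspace of a power of one Coxeter element of $E_6$,
which explains the complex reflection groups in the tables. For five rows it
consists of the point sets on which a projectivity induces a given permutation.
Three rows come from the Picard--Lefschetz formula, and the other eight are rigid.

\subsection*{Related work}
Several rows of Theorem~\ref{thm:A} were found earlier by Brazelton and Raman
\cite{BR}, by Landi \cite{Lan}, and, with certified numerics, by Pichon-Pharabod
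and Telen \cite{PT}. The only complete proof we know is that of \cite{BLR}. It
combines Landi's results with explicit splitting fields, a study of projective
normalizers for each type, an equivariant correspondence between pointed cubic
surfaces and quartics, and calculations in GAP. We assume no earlier monodromy
computation. Beyond standard theory, we quote the classification of automorphism
groups (Fact~\ref{fact:class}) and classical facts on Weyl groups
(Facts~\ref{fact:springer}, \ref{fact:carter} and \ref{fact:frame}).

The relations among the four groups in Proposition~\ref{prop:four} are due to
\cite{Lan} and \cite[\S3]{BLR}, and are reproved here. The use of automorphisms of
special members as monodromy elements also comes from those papers. Hosoh
\cite{Hos} classified automorphisms of cubic surfaces through the action on $M$.
The parametrization by a cuspidal cubic is classical, and we follow Looijenga
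\cite{Loo}. Complex reflection groups arise in a similar way from simple
singularities with cyclic symmetry \cite{Gor}.

\subsection{Overview}
Section~\ref{sec:four} reduces the four groups to one stabilizer.
Section~\ref{sec:families} constructs the connected families.
Theorems~\ref{thm:A} and \ref{thm:B} are proved in Sections~\ref{sec:cubics} and
\ref{sec:quartics}, and Section~\ref{sec:radicals} deduces solvability in radicals.

\subsection{Notation and conventions}
We work over $\C$, and $\zeta_d=e^{2\pi i/d}$. The groups $K_4$, $D_8$, $P$ and
$H_3(3)$ are the Klein, dihedral, Pauli and Heisenberg groups, of orders 4, 8, 16
and 27. A \emph{homology} is a projectivity of finite order conjugate to
$\diag(1,\dots,1,\lambda)$. The groups $S_3$ and $S_4$ are \emph{complete}: they
have trivial center and no outer automorphisms. If a complete group $G$ is normal
in $S$, then $S=G\times C_S(G)$.

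\section{Four monodromy groups and one stabilizer}\label{sec:four}

\subsection{Marked del Pezzo surfaces}\label{sec:marked}
We recall standard material from \cite{DO} and \cite[Chapter 8]{Dol}. For cubic
surfaces put $n=6$ and $\Gamma=W(E_6)$. For quartics put $n=7$ and
$\Gamma=W(E_7)/\pm1\cong W^+(E_7)$. Let $X$ be the cubic surface, or the double
plane branched along the quartic. A \emph{marking} presents $X$ as the blowup of
$n$ ordered points of $\PP^2$ in general position. It gives a basis
$h,e_1,\dots,e_n$ of $\Pic X$, and identifies $K_X^\perp$ with the root lattice $Q$
of type $E_n$. The moduli space $M=M_n$ of marked surfaces is an open subset of
$(\PP^2)^{n-4}$. The group $\Gamma$ acts on it by changing the marking, and
$S_n\le\Gamma$ acts by permuting the points. Moreover $\Gamma$ permutes the lines,
or the bitangents, faithfully. For $n=7$, the stabilizer of the bitangent given by
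$e_7$ is $W(E_6)$.

Let $U$ be the space of smooth cubic surfaces or plane quartics, and write $\PGL$
for $\PGL_4$ or $\PGL_3$. Let $\pi\colon\widetilde U\to U$ be the $\Gamma$-torsor
of markings, taken up to the covering involution when $n=7$. Then
$\widetilde U\to M$ is a $\Gamma$-equivariant principal $\PGL$-bundle, so
$[U/\PGL]=[M/\Gamma]$. If $x\in\widetilde U$ lies over $m\in M$, the rule
$gx=\rho_x(g)^{-1}x$ defines an isomorphism $\rho_x$ from the stabilizer $\Gamma_m$
to $\Aut(\pi(x))\le\PGL$. For $p\in\PGL$ and $\gamma\in\Gamma$ we have
\begin{equation}\label{eq:rho}
\rho_{px}(g)=p\rho_x(g)p^{-1},\qquad \rho_{\gamma x}(\gamma g\gamma^{-1})=\rho_x(g).
\end{equation}

Fix a member of $U$ with automorphism group $G$, and let
$\mathcal X\subset[U/\PGL]$ be the stratum with automorphism group isomorphic to
$G$. As in \cite{BLR}, $\Mstack$ is the monodromy group of the torsor of markings
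over $\mathcal X$, and $\Mgeom$ is that of the induced cover of coarse spaces. The
group $\Mmark$ is the monodromy over a component of the stack of objects of
$\mathcal X$ with a chosen isomorphism from $G$ to their automorphism group.
Finally, $\Mpar$ is the monodromy over the component of $U^G$ containing the given
member.

\subsection{The classification}
We use the following parts of the classification, which can be read from its
tables and normal forms.

\begin{fact}[{\cite[\S\S6.5, 9.1.4, 9.5]{Dol}; see also \cite{DD}}]
\label{fact:class}
The nontrivial automorphism groups are those in Theorems~\ref{thm:A} and
\ref{thm:B}, and the following hold.
\begin{enumerate}
\item Each stratum is irreducible. It has a single point for cubics of Types I,
II, III, VII and for quartics of Types I, II, III, VI.
\item Each group is generated by homologies and at most one further element,
conjugate to $\diag(1,1,-1,i)$, $\diag(1,-1,i,\zeta_8^3)$ or
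$\diag(1,\zeta_3,\zeta_9)$.
\item For the diagonal matrices $g$ below, the general member of each component of
$U^g$ has the type shown.
\[
\begin{array}{ccc}
(1,1,1,-1)&(1,1,1,\zeta_3)&(1,1,-1,i)\\ \hline
\text{XI}&\text{IV}&\text{IX}
\end{array}
\]
\[
\begin{array}{ccccc}
(1,1,-1)&(1,1,\zeta_3)&(1,1,i)&(1,-1,\zeta_3)&(\zeta_3,\zeta_3^2,1)\\ \hline
\text{XII}&\text{XI}&\text{V}&\text{VIII}&\text{IX}
\end{array}
\]
\item A general cubic surface with an automorphism in Carter's class $2A_1$,
$2A_2$, $A_3+A_1$ or $A_5+A_1$ has Type X, VIII, V or VI, respectively.
\item Given three coplanar lines on a cubic surface, consider the element of
$W(E_6)$ that fixes their classes and is $-1$ on the orthogonal complement. It has
class $4A_1$, and is induced by an automorphism exactly when the lines are
concurrent. The Type X group is generated by two such \emph{Eckardt involutions}.
\item A general quartic
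$u_1x_1^4+u_2x_2^4+u_3x_3^4+v_1x_2^2x_3^2+v_2x_1^2x_3^2+v_3x_1^2x_2^2$ has Type X.
It has Type VII if we impose $u_1=u_2$ and $v_1=v_2$, and Type V if also $v_1=0$.
It has Type IV if we impose $u_1=u_2=u_3$ and $v_1=v_2=v_3$.
\end{enumerate}
\end{fact}

\subsection{Sheets}

\begin{definition}
A \emph{sheet} is a connected component $\Sigma$ of $M^H$, for a subgroup
$H\le\Gamma$. We write $G$ for its pointwise stabilizer in $\Gamma$, and $S$ for its
setwise stabilizer.
\end{definition}

Thus $G$ is normal in $S$, and $\Sigma$ is also a component of $M^G$. A sheet is
smooth, hence irreducible. Its points with stabilizer exactly $G$ therefore form a
connected dense open set $\Sigma^\circ$. We call their type the \emph{type} of
$\Sigma$. Choose $x\in\widetilde U$ over $\Sigma$, put $\rho=\rho_x$, and let $U_H$
be the component of $U^{\rho(H)}$ containing $\pi(x)$.

\begin{lemma}\label{lem:bundle}
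Let $Y$ be the set of $y\in\widetilde U$ over $\Sigma$ with $\rho_y|_H=\rho|_H$. Then
$Y\to\Sigma$ is a principal $C_{\PGL}(\rho(H))$-bundle, and $Y$ is open and closed in
$\pi^{-1}(U^{\rho(H)})$. In particular, the component $Y^\circ$ of $Y$ containing
$x$ maps onto both $\Sigma$ and $U_H$, and $\Sigma$ has the type of a general member
of $U_H$.
\end{lemma}
\begin{proof}
Since $H$ is finite, conjugacy classes in $\Hom(H,\PGL)$ are open and closed. The
equivariant map $y\mapsto\rho_y|_H$ therefore sends the connected space
$\widetilde U|_\Sigma$ onto a single class $\PGL/C_{\PGL}(\rho(H))$. Its fiber $Y$
is then a principal bundle as stated. On $\pi^{-1}(U^{\rho(H)})$ the homomorphism
$\rho_y^{-1}\rho\colon H\to\Gamma$ is locally constant. The open and closed set
where it is the inclusion maps to $M^H$, and $Y$ is the preimage of $\Sigma$ in
this set.
\end{proof}

\begin{corollary}\label{cor:rules}
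Let $\Sigma$ be a component of $M^H$.
\begin{enumerate}
\item If $\gamma$ normalizes $H$ and sends some point of $\Sigma$ into $\Sigma$, then
$\gamma\in S$.
\item The monodromy of a loop in $U_H$ lies in $C_S(H)$.
\item If $\gamma\in S$ and $g\in G$, then $\rho(\gamma g\gamma^{-1})$ and $\rho(g)$
are conjugate in $\PGL$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1), $\gamma$ permutes the components of $M^H$. In (2), the monodromy preserves
$Y^\circ$. It therefore preserves $\Sigma$, and it centralizes $H$ by \eqref{eq:rho}.
For (3), Lemma~\ref{lem:bundle} with $H=G$ shows that $\rho_{\gamma x}|_G$ is
conjugate to $\rho|_G$, and we apply \eqref{eq:rho} again.
\end{proof}

\begin{proposition}\label{prop:four}
For any sheet of a given type,
\[
\Mstack\cong S,\qquad \Mgeom\cong S/G,\qquad \Mpar\cong\Mmark\cong C_S(G).
\]
\end{proposition}
\begin{proof}
The monodromy group of a $\Gamma$-torsor over a connected base is the stabilizer
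of a component of the total space. The set $\Sigma^\circ$ is a component of the
preimage in $M$ of the connected stack $\mathcal X$. Hence
$\mathcal X=[\Sigma^\circ/S]$ and $\Mstack=S$. On coarse spaces we get the Galois
cover $\Sigma^\circ\to\Sigma^\circ/S$, with group $S/G$. The marked stack is
$[(\Sigma^\circ\times\Aut G)/S]$, where $S$ acts on $\Aut G$ through the
conjugation map $S\to\Aut G$. It has $[\Sigma^\circ/C_S(G)]$ as a component, so
$\Mmark=C_S(G)$.

By Fact~\ref{fact:class}(2), $\rho(G)$ is generated by matrices of nonzero trace.
Such a matrix $g$ is not conjugate to $\lambda g$ for any scalar $\lambda\ne1$. So
$C_{\PGL}(\rho(G))$ is the image of the group of units of the algebra commuting
with these matrices, and it is connected. Thus $Y$ is connected when $H=G$, and
$\Mpar$ is its stabilizer. By \eqref{eq:rho} this stabilizer is $C_S(G)$.
\end{proof}

\section{Connected families of point configurations}\label{sec:families}

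\subsection{Points on a cuspidal cubic}
Take $Q$ of type $E_6$, and let $\mathfrak h^\circ$ be the complement of the root
hyperplanes in $\mathfrak h=\Hom(Q,\C)$.

\begin{lemma}\label{lem:cusp}
There are $W(E_6)$-equivariant morphisms
$\varphi_n\colon\mathfrak h^\circ/\C^\times\to M_n$ for $n=6,7$. If
$t\in\mathfrak h^\circ$ and $wt=\zeta_dt$ with $d>1$, then the automorphisms that $w$
induces on the cubic $\varphi_6(t)$ and on the quartic $\varphi_7(t)$ are conjugate to
\[
\diag(1,\epsilon^2,\epsilon^3,\epsilon^6)\quad\text{and}\quad
\diag(\epsilon^2,\epsilon^3,\epsilon^6),
\]
where $\epsilon$ is a primitive $d$th root of unity.
\end{lemma}
\begin{proof}
Extend $t\in\mathfrak h$ to $\Z h\oplus\bigoplus\Z e_j$ by $t(h)=0$, and put
$t_j=t(e_j)$. Consider the points $p_j=[t_j:t_j^3:1]$ on the cubic $yz^2=x^3$. Three
smooth points of this curve are collinear, and six lie on a conic, exactly when
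their parameters sum to zero. Up to sign the roots are $e_j-e_k$, $h-e_j-e_k-e_l$
and $2h-\sum e_j$. So the $p_j$ are in general position exactly when
$t\in\mathfrak h^\circ$. Their blowup is then a marked cubic surface $X$ with a
cuspidal anticanonical curve $T$, and $t$ is the restriction map
$Q\to\Pic^0T\cong\C$.

Every marked pair $(X,T)$ with $T$ irreducible, cuspidal and anticanonical arises
in this way. Indeed, lines have intersection number one with $T$, so blowing down
the $e_j$ maps $T$ isomorphically onto a cuspidal plane cubic. Rescaling $t$ is
realized by the projectivity $\diag(\lambda,\lambda^3,1)$. Hence restriction to $T$
identifies the isomorphism classes of marked pairs with
$\mathfrak h^\circ/\C^\times$, compatibly with changes of marking. Let
$\varphi_6(t)=X$. The cusp lies on no line, again by intersection numbers, so
blowing it up gives a del Pezzo surface of degree two. Let this be $\varphi_7(t)$.

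If $wt=\zeta_dt$, then $w$ is induced by an automorphism of $(X,T)$ that multiplies
$\Pic^0T$ by $\zeta_d^{\pm1}$. On the normalization of $T$, it multiplies a suitable
local parameter at the cusp by a primitive $d$th root of unity $\epsilon$. Choose
an eigenbasis $z_0,\dots,z_3$ of $H^0(X,-K_X)$ in which $z_3$ defines $T$ and
$z_0,z_1,z_2$ vanish to orders $0,2,3$ in this parameter. Then $z_1/z_0$ and
$z_2/z_0$ are local coordinates on $X$ with eigenvalues $\epsilon^2$ and
$\epsilon^3$. The equation $z_3/z_0$ of the cusp contains the monomial
$(z_2/z_0)^2$, so its eigenvalue is $\epsilon^6$. Finally, $z_1,z_2,z_3$ are the
coordinates on the plane of the quartic.
\end{proof}

A Coxeter element $c\in W(E_6)$ has order 12 and has an eigenvector
$v\in\mathfrak h^\circ$ with eigenvalue $\zeta_{12}$. For $d=2,3,4,6$ put
$w_d=c^{12/d}$. Let $V_d\ni v$ be its $\zeta_d$-eigenspace, and let $R_d$ be its
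centralizer in $W(E_6)$.

\begin{fact}[{\cite[Theorem 4.2 and \S5]{Spr}; see also \cite{LT,NPW}}]
\label{fact:springer}
The group $R_d$ acts faithfully on $V_d$ as a complex reflection group, whose
degrees are those among $2,5,6,8,9,12$ divisible by $d$. In the numbering of
Shephard and Todd:
\[
\begin{array}{c|ccc}
d&R_d&|R_d|&R_d/\langle w_d\rangle\\ \hline
2&G_{28}=W(F_4)\cong\mathrm{GO}_4^+(3)&1152&\mathrm{PGO}_4^+(3)\\
3&G_{25}=W(L_3)&648&\ASL_2(\F_3)\\
4&G_8\cong U_2(\F_3)&96&S_4\\
6&G_5\cong C_3\times\SL_2(\F_3)&72&A_4
\end{array}
\]
\end{fact}

\begin{proposition}\label{prop:regular}
Let $\Sigma_{n,d}$ be the component of $M_n^{w_d}$ containing $\varphi_n(v)$. The
sheets $\Sigma_{6,2},\Sigma_{6,3},\Sigma_{6,4}$ have Types XI, IV, IX. The sheets
$\Sigma_{7,2},\Sigma_{7,3},\Sigma_{7,4},\Sigma_{7,6}$ have Types XII, XI, V, VIII. In
all seven cases
\[
R_d\le S\le C_\Gamma(w_d).
\]
\end{proposition}
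\begin{proof}
The types follow from Lemmas~\ref{lem:bundle} and \ref{lem:cusp} and
Fact~\ref{fact:class}(3). The set $V_d\cap\mathfrak h^\circ$ is connected, so
$\varphi_n$ maps it into $\Sigma_{n,d}$. It is preserved by $R_d$, so $R_d\le S$ by
Corollary~\ref{cor:rules}(1).

For the upper bound, by Corollary~\ref{cor:rules}(3) it suffices to show that no
other element of $G$ is projectively conjugate to $w_d$. The only candidate is
$w_d^{-1}$. This is clear when $G=\langle w_d\rangle$. In the other two cases,
$G=H_3(3)\rtimes C_2$ and $G=P$, the element $w_d$ is a homology generating the
center, whereas noncentral elements of order $d$ have three distinct eigenvalues.
For $d>2$ the eigenvalues in Fact~\ref{fact:class}(3), taken up to a common scalar,
distinguish $w_d$ from $w_d^{-1}$.
\end{proof}

\subsection{Points permuted by a projectivity}
Let $s$ be the reflection in $2h-e_1-\dots-e_6$, which commutes with $S_6$. Put
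\[
r=(123)(456),\qquad \iota=(14)(25)(36)\,s.
\]
These two elements commute. The involution $\iota$ is a product of four orthogonal
reflections fixing the classes $h-e_j-e_{j+3}$ for $j=1,2,3$. By
Fact~\ref{fact:class}(5), it fixes a point of $M_6$ exactly when the lines
$p_1p_4$, $p_2p_5$, $p_3p_6$ are concurrent.

\begin{fact}[\cite{Car}]\label{fact:carter}
In $W(E_6)$ the classes $2A_1$, $A_3+A_1$, $2A_2$ have centralizers of orders 192,
16, 108. In $W(E_7)$ the classes of order three are $A_2$, $2A_2$, $3A_2$, with
traces $4,1,-2$.
\end{fact}

\begin{proposition}\label{prop:perm}
The locus $M_6^w$ is connected for $w=(12)(34)$, $(1234)(56)$, $r$ and $r\iota$, and
has Type X, V, VIII and VI, respectively. For $w=r$ the locus $M_7^w$ is also
connected, and has Type IX. In all five cases $N_\Gamma(\langle w\rangle)\le S$.
\end{proposition}
\begin{proof}
A permutation $w$ fixes a configuration exactly when some projectivity $g$
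satisfies $g(p_j)=p_{w(j)}$ for all $j$. In each case we show that these
configurations are parametrized by an open subset of an irreducible variety.

In the first two cases take $p_1,\dots,p_4$ to be the standard frame, which
determines $g$. An involution of the plane fixes a line, its axis, and one more
point, which is collinear with every exchanged pair. For $(12)(34)$, the parameters
are therefore two points $p_5,p_6$ on the axis of $g$. For $(1234)(56)$, the
parameter is a point $p_5$ on the axis of $g^2$, and $p_6=g(p_5)$.

For $r$, the projectivity $g$ has order three and a noncollinear orbit, so we may
take $g=\diag(\zeta_3,\zeta_3^2,1)$. The parameters are $p_1,p_4\in\PP^2$. If $n=7$,
then $p_7$ is one of the three fixed points of $g$. Cyclic shifts of the coordinates
commute with $g$ in $\PGL_3$, so we may take $p_7=[0:0:1]$. For $r\iota$ we have
$M_6^{r\iota}=M_6^r\cap M_6^\iota$. The common point of the lines $p_jp_{j+3}$ is
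fixed by $g$, so we may again take it to be $[0:0:1]$. The parameters are $p_1$ and a
point $p_4$ on the line joining $p_1$ to $[0:0:1]$.

The cubic types are given by Fact~\ref{fact:class}(4). A Type IX quartic has the form
\begin{equation}\label{eq:IX}
z^4+(x^3+y^3)z+\lambda x^2y^2+\mu xyz^2.
\end{equation}
The lift of $\diag(\zeta_3,\zeta_3^2,1)$ of order three has four fixed points on the
double plane. By the Lefschetz formula its trace on $Q$ is $1$, so it is conjugate
to $r$. Thus $M_7^r$ has Type IX, by Lemma~\ref{lem:bundle} and
Fact~\ref{fact:class}(3). The last claim is Corollary~\ref{cor:rules}(1).
\end{proof}

\begin{lemma}\label{lem:cent}
In $W(E_6)$ the centralizers of $(12)(34)$, $(1234)(56)$ and $r$ are
\[
D_8\times S_4,\qquad \langle(1234)(56)\rangle\times K_4,\qquad
\langle r\rangle\times S_3\times S_3,
\]
and $\iota$ is a transposition in one of the factors $S_3$.
\end{lemma}
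\begin{proof}
By Fact~\ref{fact:carter} it is enough to find these groups inside the centralizers.
The first element is conjugate to $\diag(-1,-1,1,1,1)\in W(D_5)$. It commutes with
the block matrices $(A,B)\in W(B_2)\times W(B_3)$ having an even number of minus
signs. Replacing $B$ by whichever of $\pm B$ lies in $W(D_3)$ identifies this group
with $W(B_2)\times W(D_3)\cong D_8\times S_4$. For the second element take
$K_4=\langle(56),s\rangle$. For $r$, take $\langle(123)(465),\iota\rangle$ and the
group generated by the reflections in $h-e_1-e_2-e_3$ and $h-e_4-e_5-e_6$. These two
copies of $S_3$ commute, since $(123)(465)$ fixes both roots and $\iota$ negates both.
\end{proof}

\section{Galois groups of the 27 lines}\label{sec:cubics}

We prove Theorem~\ref{thm:A} by finding $S$, $S/G$ and $C_S(G)$ for one sheet of
each type.

\subsection{Types I, II, III and VII}\label{sec:rigid}
The sheet is a point, so $S=G$. Hence $S/G=1$, and $C_S(G)$ is the center of $G$.

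\subsection{Types IV, IX and XI}
Since $\Gamma=W(E_6)$, Proposition~\ref{prop:regular} gives $S=R_d$ with $d=3,4,2$,
respectively. For Types IX and XI the group $G=\langle w_d\rangle$ is central, and
both rows follow from Fact~\ref{fact:springer}. For Type IV, $G/\langle w_3\rangle$
is a normal subgroup of order 18 in $\ASL_2(\F_3)$, so it is
$\F_3^2\rtimes\{\pm1\}$. This subgroup has quotient $A_4$ and trivial centralizer.
Hence $S/G\cong A_4$ and $C_S(G)=\langle w_3\rangle$.

\subsection{Types V and VIII}\label{sec:complete}
Take $w=(1234)(56)$ or $w=r$. The group $G=S_4$ or $S_3$ is complete, so
$S=G\times C$ with $C=C_S(G)$. Since $C_\Gamma(w)\le S$ by
Proposition~\ref{prop:perm}, and $C_G(w)=\langle w\rangle$, we have
$C_\Gamma(w)=\langle w\rangle\times C$. Lemma~\ref{lem:cent} gives $C\cong K_4$ for
Type V and $C\cong S_3^2$ for Type VIII.

\subsection{Type VI}
Let $G_0\cong S_3$ be the pointwise stabilizer of $M_6^r$. As $\langle r\rangle$ is
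characteristic in $G_0$, the previous case gives
$N_\Gamma(\langle r\rangle)=G_0\times S_3\times S_3$. For the sheet $M_6^{r\iota}$ we
have $G=G_0\times\langle\iota\rangle$, in which $\langle r\iota\rangle$ is
characteristic. So $S=N_\Gamma(\langle r\iota\rangle)$, which is the centralizer of
$\iota$ in $N_\Gamma(\langle r\rangle)$. By Lemma~\ref{lem:cent},
$S=G_0\times\langle\iota\rangle\times S_3=G\times S_3$, and the row follows.

\subsection{Type X}
By Fact~\ref{fact:class}(5), $w=(12)(34)$ is the only element of class $2A_1$ in $G$.
So $S=C_\Gamma(w)=D_8\times S_4$, with center $\langle w\rangle$. The subgroup
$G/\langle w\rangle$ of $K_4\times S_4$ is normal of order two, so it lies in $K_4$.
Thus $G$ is a Klein subgroup of the factor $D_8$, and we get $C_S(G)=K_4\times S_4$
and $S/G=C_2\times S_4$. This proves Theorem~\ref{thm:A}. \qed

\section{Galois groups of the 28 bitangents}\label{sec:quartics}

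\subsection{Types I, II, III and VI}
These sheets are points, and \S\ref{sec:rigid} applies.

\subsection{Types VIII, IX and XI}
A quartic invariant under $\diag(1,1,\zeta_3)$ has the form $z^3\ell(x,y)+f(x,y)$,
with $f$ squarefree. The invariant lines are $z=0$ and the lines through $[0:0:1]$,
and only $\ell=0$ is a bitangent. Likewise, of the three lines invariant under
$\diag(\zeta_3,\zeta_3^2,1)$, only $z=0$ is a bitangent to \eqref{eq:IX}. So $w_3$ and
$r$ each fix just one bitangent, necessarily that of $e_7$. Their centralizers in
$\Gamma$ therefore lie in $W(E_6)$, and so does that of $w_6$, since $w_6^2=w_3$.

Proposition~\ref{prop:regular} now gives $S=R_6$ for Type VIII and $S=R_3$ for Type
XI, with $G=\langle w_d\rangle$ central. For Type IX, the argument of
\S\ref{sec:complete} gives $S=G\times S_3^2$.

\subsection{Types IV, VII and X}
Let $\sigma_j$ change the sign of $x_j$, and let $\tau$ exchange $x_1$ and $x_2$. By
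Fact~\ref{fact:class}(6), the groups of Types X, VII and IV are
\[
K=\{1,\sigma_1,\sigma_2,\sigma_3\}\ \le\ D=\langle K,\tau\rangle\ \le\ O=K\rtimes S_3 .
\]
We take the three sheets through one marking of the Fermat quartic
$x_1^4+x_2^4+x_3^4$. This curve has the further automorphisms
$\delta_j\colon x_j\mapsto ix_j$, with $\delta_j^2=\sigma_j$. A substitution
preserving a form $F$ acts on the surface $y^2=F$ with $y$ fixed, and hence on $Q$.

\begin{fact}[see \cite{CvG,Man}]\label{fact:frame}
Every set of mutually orthogonal roots of $E_7$ extends to a \emph{frame}, that is,
seven mutually orthogonal pairs of opposite roots. The stabilizer of a frame in
$W(E_7)$ is $C_2^7\rtimes\GL_3(\F_2)$. The first factor is generated by the seven
reflections, and the second permutes the pairs as the points of a Fano plane.
\end{fact}

We construct a frame adapted to $K$. Consider
\[
F_t=x_1^2x_2^2+x_1^2x_3^2+x_2^2x_3^2+t_1x_1^4+t_2x_2^4+t_3x_3^4
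\]
for small nonzero $t_j$. The surface $y^2=F_0$ has three nodes, over the coordinate
points, and $t_j$ smooths the $j$th. The vanishing cycles are mutually orthogonal
roots $\alpha_1,\alpha_2,\alpha_3$. By the Picard--Lefschetz formula, a loop of $t_j$
around $0$ has as monodromy the reflection $a_j$ in $\alpha_j$. We start from
$t_1=t_2=t_3$ and transport these roots to the Fermat quartic through smooth
$O$-invariant forms. Then $S_3$ permutes the $\pm\alpha_j$ in the natural way.

Near the third node the surface is $y^2=t_3+x_1^2+x_2^2+\cdots$, so $\sigma_1$ and
$\sigma_2$ reverse the orientation of the vanishing sphere. Thus
$\sigma_k\alpha_j=-\alpha_j$ for $k\ne j$. For such $k$, put
$\beta_j=\delta_k\alpha_j$. This root has the same $K$-character as $\alpha_j$, and
is orthogonal to $\alpha_j$ because $\delta_k^2\alpha_j=-\alpha_j$. The six roots
$\alpha_j,\beta_j$ are therefore mutually orthogonal, and a root $\alpha_0$ completes
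them to a frame. By $S_3$-symmetry the three nontrivial characters of $K$ have equal
multiplicity in $Q\otimes\C$. So $\alpha_0$ spans the fixed space of $K$, and the
other eigenspaces are the planes $\langle\alpha_j,\beta_j\rangle$. The only roots in
such a plane are $\pm\alpha_j$ and $\pm\beta_j$. In particular $\pm\beta_j$ does not
depend on $k$.

Let $b_j$ be the reflection in $\beta_j$. The image in $\Gamma$ of the sign changes of
the frame is $E=\langle a_j,b_j\rangle\cong C_2^6$. It contains $K$, since for
example $\sigma_3=a_1b_1a_2b_2$.

\begin{proposition}\label{prop:X}
For Type X we have $S=N_\Gamma(K)=E\rtimes S_4$ and
$C_S(K)=C_\Gamma(K)=E\rtimes K_4$. Hence $S/K=C_2^4\rtimes S_4$.
\end{proposition}
\begin{proof}
The normalizer of $K$ permutes its eigenspaces, so it preserves the frame and
$\pm\alpha_0$. By Fact~\ref{fact:frame}, $S\le N_\Gamma(K)\le E\rtimes S_4$, where $S_4$
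is a point stabilizer in $\GL_3(\F_2)$. By Corollary~\ref{cor:rules}, $S$ contains
the $a_j$, the $\delta_k$ and $S_3$. It therefore contains the $b_j$, and so $E$. The
element $\delta_k$ exchanges $\pm\alpha_j$ and $\pm\beta_j$ for both $j\ne k$. It
preserves $\pm\alpha_k$ and $\pm\beta_k$, because the simple group $\GL_3(\F_2)$ has
no odd permutations. So the $\delta_k$ map onto the normal subgroup $K_4$ of $S_4$,
and together with $S_3$ they generate $S_4$. The centralizer of $K$ is the subgroup
preserving each eigenspace, which is $E\rtimes K_4$.
\end{proof}

\begin{proposition}\label{prop:IV}
For Type IV we have $S=O\times\langle a_1a_2a_3,\,b_1b_2b_3\rangle\cong S_4\times K_4$.
\end{proposition}
\begin{proof}
The subgroup $S_3$ has trivial centralizer in $S_4$. So Proposition~\ref{prop:X} gives
$C_\Gamma(O)=C_E(S_3)=\{1,a,b,ab\}$, where $a=a_1a_2a_3$ and $b=b_1b_2b_3$. The loop
with $t_1=t_2=t_3$ has monodromy $a$. The $O$-invariant quartic
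$\prod(x_1\pm x_2\pm x_3)$ has six nodes, none of them on the Fermat quartic. A loop
around it in the pencil of $O$-invariant quartics thus gives a product of six
orthogonal reflections, of trace $-5$. The lifts of $1,a,b$ to $W(E_7)$ have traces
$\pm7,\pm1,\pm1$, so this monodromy is $ab$. Hence $C_\Gamma(O)\le S$, and we
conclude because $O$ is complete.
\end{proof}

\begin{proposition}\label{prop:VII}
For Type VII the group $S=N_\Gamma(D)$ has order 256. Moreover
\[
C_S(D)=C_\Gamma(D)=\langle a_1a_2,\delta_3\rangle\times\langle a_3,b_3\rangle
\cong D_8\times K_4,\qquad S/D\cong K_4\wr C_2=C_2^4\rtimes C_2 .
\]
\end{proposition}
\begin{proof}
Put $C=C_\Gamma(D)\le E\rtimes K_4$. It contains $\delta_3$, and its image in $K_4$
commutes with the transposition $\tau$. So $C$ is generated by $\delta_3$ and
$C_E(\tau)=\langle a_1a_2,b_1b_2,a_3,b_3\rangle$. The element $\delta_3$ commutes with
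$a_3$ and $b_3$, exchanges $a_1a_2$ and $b_1b_2$ by conjugation, and has their
product $\sigma_3$ as its square. This gives the stated decomposition.

Loops with $t_1=t_2$ show that $a_1a_2$ and $a_3$ lie in $S$. The loops of
Proposition~\ref{prop:IV} give $b_1b_2b_3\in S$, and $\delta_3\in S$ by
Corollary~\ref{cor:rules}(1). Hence $C\le S$.

Let $\theta$ rotate the $(x_1,x_2)$-plane by $\pi/4$ and multiply $x_3$ by $\zeta_8$.
It is an automorphism of the smooth $D$-invariant quartic
$x_1^4-6x_1^2x_2^2+x_2^4+x_3^4=0$, and it lifts to the double plane by $y\mapsto iy$.
It normalizes $D$ and exchanges $K$ with the other Klein subgroup $K'\ni\tau$. So it
defines an element $\theta\in S$ inducing an outer automorphism of $D$. Thus $S$ maps
onto the group $\Aut D$ of order 8, and $S=N_\Gamma(D)$ has order $32\cdot8$.

The group $S/D$ contains $A=C/\langle\sigma_3\rangle\cong C_2^4$ with index two, and
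$\theta$ represents the other coset. Let $A_0=Z(C)/\langle\sigma_3\rangle\cong C_2^2$.
We claim that $\theta$ acts nontrivially on both $A_0$ and $A/A_0$. Both are then free
$\F_2[C_2]$-modules, so $A$ is free, the extension splits, and $S/D\cong K_4\wr C_2$.

The quotient of $y^2=x_1^4+x_2^4+x_3^4$ by $D$ is
$\operatorname{Proj}\C[x_1^2+x_2^2,x_3,y]\cong\PP^2$, so $D$ fixes no nonzero vector of
$Q$. As $K$ fixes $\alpha_0$ and $K'$ fixes $\theta\alpha_0$, it follows that
$\theta\alpha_0\ne\pm\alpha_0$. The reflection in $\alpha_0$ equals
$\sigma_3a_3b_3\in Z(C)$ in $\Gamma$. Its conjugate by $\theta$ is a different
reflection, and is not $a_3b_3$, whose lifts have trace $\pm3$. So $\theta$ acts
nontrivially on $A_0$.

Suppose that $\theta$ acts trivially on $A/A_0$. Then it normalizes
$C_E(\tau)\supset Z(C)$ and permutes the common eigenspaces of this group. These are
$\langle\alpha_0\rangle$, $\langle\alpha_3\rangle$, $\langle\beta_3\rangle$,
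$\langle\alpha_1,\alpha_2\rangle$ and $\langle\beta_1,\beta_2\rangle$. So $\theta$
preserves the frame and normalizes $E$. This is impossible, since $K\le E$ and
$\tau\notin E$.
\end{proof}

\subsection{Types V and XII}
Let $d=4$ or $d=2$, respectively. A general point of
$\Sigma_{7,4}\subset\Sigma_{7,2}$ is a quartic $x_3^4+f$ with
$f=x_1^4+\lambda x_1^2x_2^2+x_2^4$. Its group is $P=\langle D,\delta_3\rangle$, and $w_4$
acts as $\delta_3^{\pm1}$. The bitangents fixed by $w_d$ are exactly the four lines
$f=0$, and $P$ permutes them transitively. One of them is the bitangent of $e_7$, whose
stabilizer in $C_\Gamma(w_d)$ is $R_d$. Since $P$ centralizes $w_d$, we get
$C_\Gamma(w_d)=P\cdot R_d$, of order $4|R_d|$. We have $P\le S$ by
Corollary~\ref{cor:rules}(1), so Proposition~\ref{prop:regular} gives
\[
S=C_\Gamma(w_d)=P\cdot R_d .
\]
For Type XII this is $N_\Gamma(G)$, of order 4608, and $G$ is central in it. For Type V
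it has order 384, so $P\cap R_4=\langle w_4\rangle$ and
$S/P\cong R_4/\langle w_4\rangle\cong S_4$. Finally $C_S(P)=C_\Gamma(P)$, because
$w_4\in P$. All sheets of one type are $\Gamma$-conjugate, so we may compute this
centralizer at the Fermat quartic. By Proposition~\ref{prop:VII} it is
$\langle\delta_3\rangle\times\langle a_3,b_3\rangle\cong C_4\times K_4$. This proves
Theorem~\ref{thm:B}. \qed

\begin{remark}\label{rmk:names}
The table of \cite{BLR} calls the stacky group of Type V the hyperoctahedral group
$W(B_4)$. The order is right but the name is not: $w_4$ is central of order four,
while $W(B_4)$ has center of order two. The group $C_\Gamma(w_4)$ does fit the
description in the proof given there, as a subgroup of index two in $N_\Gamma(C_4)$
containing $U_2(\F_3)$.

Three other entries of that table are printed as catalogue numbers from the
SmallGroups library. By \cite[\S7]{BLR} they stand for $N_\Gamma(D_8)$,
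$C_\Gamma(K_4)$ and $N_\Gamma(K_4)/K_4$. These are the groups found above; we have not
rechecked their catalogue numbers.
\end{remark}

\section{Solvability in radicals}\label{sec:radicals}

We finish by recovering the application in \cite[\S8]{BLR}.

\begin{corollary}
Let $G\ne1$ be one of the 23 groups, realized in $\PGL(k)$ for a subfield
$k\subset\C$. Then the lines, or the bitangents, of a smooth $G$-invariant cubic
surface or plane quartic can be expressed in radicals over the field generated by
$k$ and its coefficients.
\end{corollary}
\begin{proof}
As observed in \cite{BLR}, the Galois group commutes with $G$, so it lies in
$C_\Gamma(G)$. By the classification, $G$ contains a homology of order two or, for
quartics, one of order two or three. So $G$ contains a conjugate of $w_2$ or $w_3$.
Their centralizers have order 1152, 4608 or 648, and are solvable by Burnside's
$p^aq^b$ theorem.
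\end{proof}

\end{document}
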